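\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{tikz}
\tikzset{every node/.style={draw,circle,inner sep=1.5pt}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}

\numberwithin{equation}{section}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\cofD}{{\textstyle\cof_{\calD}}}
\newcommand{\detD}{{\textstyle\det_{\calD}}}
\newcommand{\inertia}{\operatorname{inertia}}
\newcommand{\inertiaD}{\inertia_{\calD}}
\newcommand{\CP}[1]{\mathcal{CP}_{#1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
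\newcommand{\bz}{\mathbf{z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\trans}{^\top}

\begin{document}
\title{On the distance matrices of the CP graphs\\ in a spanning tree basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Cheng and Lin that the distance matrix of a CP graph is congruent to the weighted adjacency matrix of its reduced graph.  A CP graph is the union of a spanning tree and a graph $U$ that is common to its whole family.  In the basis given by the root and the edges of the tree, the distance matrix becomes $-2I-A(U)$ bordered by ones, and the theorem follows by a telescoping sum.  The same identity holds for every connected interval graph.  It also shortens the proofs of the known results on attached CP graphs, $2$-clique paths, and the addressing problem.
\end{abstract}

\section{Introduction}
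\label{sec:intro}

Let $G$ be a simple connected graph, and write $\dist(i,j)$ for the number of edges on a shortest path from $i$ to $j$.  These numbers form the \emph{distance matrix}
\[\calD=\calD(G)=\begin{bmatrix}\dist(i,j)\end{bmatrix},\]
whose theory is surveyed in \cite{AH14,HR21}.  We denote its determinant by $\detD(G)$ and the sum of its cofactors by $\cofD(G)$.  The triple $\inertiaD(G)=(n_+,n_-,n_0)$ counts its positive, negative, and zero eigenvalues.

In 1971, Graham and Pollak \cite{GP71} found that all trees of order $n$ have distance determinant $(-1)^{n-1}(n-1)2^{n-2}$.  Graham, Hoffman, and Hosoya \cite{GHH77} later expressed $\detD(G)$ and $\cofD(G)$ through the blocks of $G$.  In 2018, Cheng and Lin \cite{CL18} obtained families of $2$-connected graphs with constant distance determinant.  These are the families $\CP{s}$ of CP graphs, one for each non-leaping sequence $s$.  Their main result \cite[Theorem~2.13]{CL18} gives, for each $G\in\CP{s}$, an explicit unit upper triangular matrix $E$ such that $E\trans\calD E$ is an explicit matrix depending only on $s$.

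Their proof, the only one we know of, passes through two lemmas and three corollaries and ends with an entrywise calculation.  A typical column of $E$ has four terms, and the intermediate results split into cases according to the choices made in building $G$.  These choices cancel only at the end.  Can the dependence on $G$ be removed in one step?

Section~\ref{sec:CP} shows that it can.  All the choices in $G$ lie in one spanning tree, and we take the root and the edges of this tree as a basis.  One retraction of $G$ then gives the whole matrix in this basis (Theorem~\ref{thm:tree}), and a telescoping sum turns it into the theorem of Cheng and Lin (Theorem~\ref{thm:main}).  No result of \cite{CL18} is assumed.  The remaining sections are not needed for this proof; they show that the applications in \cite{CL18} also become shorter.  Section~\ref{sec:attaching} treats a CP graph attached to another graph.  Section~\ref{sec:twoCP} identifies the two factors in the distance determinant of a $2$-clique path as the sizes of the color classes of a caterpillar.  Section~\ref{sec:address} treats the addressing problem.

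Several ingredients have earlier sources.  For a tree, subtracting from each row and column those of the parent is the classical reduction of Graham and Pollak \cite{GP71}; see also \cite{GL78,Merris90}.  Observation~\ref{obs:order} is the standard ordering property of interval graphs \cite{Olariu91} and appears as \cite[Lemma~2.8]{CL18}.  Stepping to an extreme neighbor is the usual way to find shortest paths in such graphs \cite{RMR92,HMNWW20}.  The values $\delta(h)$ in the proof of Theorem~\ref{thm:tree} are those of \cite[Lemma~2.10]{CL18}, obtained here by a retraction in place of an analysis of the last vertices of a path.  Our main contribution is Theorem~\ref{thm:tree}, which we have not found in the literature, and its use in place of the case analysis.

Throughout, $[a,b]$ is the set of integers $i$ with $a\leq i\leq b$, the vectors $\be_i$ are the standard unit vectors, $\bone$ is the all-one vector, and $J=\bone\bone\trans$.  The adjacency matrix of a graph $U$ is $A(U)$.  For a weighted graph, the \emph{weighted adjacency matrix} has the vertex weights on the diagonal and the edge weights off the diagonal.

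\section{The CP graphs and their spanning trees}
\label{sec:CP}

We first recall the definitions from \cite{CL18}.  Let $s=q_1,\ldots,q_n$ be a sequence of $n\geq2$ integers.  It is \emph{non-leaping} when $q_1=0$, $q_2=1$, and $2\leq q_k\leq q_{k-1}+1$ for $k\geq 3$.  For such a sequence put $b_k=k-q_k+1$ for $k\geq2$, so that
\[2=b_2\leq b_3\leq\cdots\leq b_n\qquad\text{and}\qquad b_k\leq k.\]
A \emph{neighborhood sequence} of $s$ consists of $W_1=\varnothing$ and the sets
\[W_k=\{a_k\}\cup[b_k,k-1]\qquad(2\leq k\leq n),\]
where $a_2=1$ and, for $k\geq3$, $a_k$ is any element of $W_{k-1}$ smaller than $b_k$.  It defines a connected graph on $[1,n]$ in which $W_k$ is the set of neighbors of $k$ that are smaller than $k$.  The graphs so obtained are the \emph{CP graphs} of $s$, and they form the family $\CP{s}$.  In this section we fix $s$ and a graph $G\in\CP{s}$ together with its neighborhood sequence.

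\begin{obs}
\label{obs:order}
If $u<v<w$ and $u$ is adjacent to $w$, then $u$ is adjacent to $v$.  Indeed, $a_w\in W_{w-1}$ and $b_{w-1}\leq b_w$, so $u\in W_w$ and $u<w-1$ imply $u\in W_{w-1}$.  Repeat until $v$ is reached.
\end{obs}

\begin{defn}[\cite{CL18}]
\label{def:reduced}
The \emph{reduced graph} $H$ of $s$ is the following weighted graph on $[1,n]$.  Vertices $1$ and $2$ have weight $0$, and the others have weight $-2$.  The pair $\{1,2\}$ has weight $1$.  For each $k\geq3$, the pairs $\{b_{k-1},k\}$, $\{b_k,k\}$, and $\{k-1,k\}$ receive $1$, $-1$, and $1$, and amounts given to the same pair are added.  Equivalently, the weighted adjacency matrix $R$ of $H$ is the symmetric matrix with
\begin{equation}
\label{eq:R}
\tfrac12\by\trans R\by=y_1y_2+\sum_{k=3}^n y_k\,(y_{b_{k-1}}-y_{b_k}+y_{k-1}-y_k).
\end{equation}
The \emph{reducing matrix} $E$ of $G$ has columns $\be_1$, $\be_2$, and $\be_k-\be_{a_k}-\be_{k-1}+\be_{a_{k-1}}$ for $k=3,\ldots,n$.
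\end{defn}

The edges $\{a_k,k\}$ form a spanning tree $T$ of $G$.  The other edges do not involve the choices $a_k$, which suggests the next definition.

\begin{defn}
Let $U$ be the graph on $[2,n]$ whose edges are the pairs $\{i,k\}$ with $b_k\leq i<k$, and let $M=2I+A(U)$.  Both depend only on $s$.  Let $F$ be the unit upper triangular matrix with columns
\[\bff_1=\be_1\qquad\text{and}\qquad\bff_k=\be_k-\be_{a_k}\quad(2\leq k\leq n).\]
\end{defn}

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=0.75]
\foreach \x in {1,...,8} {\node (\x) at (\x,0) {\scriptsize $\x$};}
\draw (2) -- (3) -- (4) -- (5) -- (6) -- (7) -- (8);
\draw (5) to[bend left=50] (7);
\draw (6) to[bend left=50] (8);
\foreach \x/\y in {1/2,1/3,2/4,3/5,4/6,4/7,5/8}
  {\draw[dashed] (\x) to[bend right=45] (\y);}
\path (1,-1.8) -- (8,-1.8);
\end{tikzpicture}
\hfil
\begin{tikzpicture}[scale=0.75]
\foreach \x in {1,...,8} {\node (\x) at (\x,0) {\scriptsize $\x$};}
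\draw (2) -- (3) -- (4) -- (5) -- (6) -- (7) -- (8);
\draw (5) to[bend left=50] (7);
\draw (6) to[bend left=50] (8);
\foreach \y in {2,...,8} {\draw[dashed] (1) to[bend right=40] (\y);}
\path (1,-1.8) -- (8,-1.8);
\end{tikzpicture}
\end{center}
\caption{Two graphs in $\CP{0,1,2,2,2,2,3,3}$, with $T$ dashed and $U$ solid}
\label{fig:TU}
\end{figure}

\begin{exam}
Figure~\ref{fig:TU} redraws the two graphs of \cite[Example~2.5]{CL18}.  The sequence $a_2,\ldots,a_8$ is $1,1,2,3,4,4,5$ on the left and $1,1,1,1,1,1,1$ on the right.  The matrices $\calD$ and $F$ differ between the two graphs, but for both
\[F\trans\calD F=\left[\begin{array}{r|rrrrrrr}
0&1&1&1&1&1&1&1\\ \hline
1&-2&-1&0&0&0&0&0\\
1&-1&-2&-1&0&0&0&0\\
1&0&-1&-2&-1&0&0&0\\
1&0&0&-1&-2&-1&-1&0\\
1&0&0&0&-1&-2&-1&-1\\
1&0&0&0&-1&-1&-2&-1\\
1&0&0&0&0&-1&-1&-2
\end{array}\right].\]
The entries $-1$ mark the solid edges.
\end{exam}

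To prove that this pattern is general, we need one fact about distances.

\begin{lem}
\label{lem:fold}
If $k\geq2$ and $h<b_k$, then $\dist(h,k)=\dist(h,a_k)+1$.
\end{lem}
\begin{proof}
Let $\rho$ fix each vertex smaller than $b_k$ and send every other vertex to $a_k$.  The ends of any edge have equal or adjacent images.  This needs checking only for an edge $\{u,w\}$ with $u<b_k\leq w$ and $u\neq a_k$.  There $u<a_k<w$ or $a_k<u<k$, so $u$ is adjacent to $a_k$ by Observation~\ref{obs:order}.

Since $\rho$ sends $k$ and all its neighbors to $a_k$, it maps a shortest path from $h$ to $k$ onto a walk from $h$ to $a_k$ and collapses the last edge.  Thus $\dist(h,a_k)\leq\dist(h,k)-1$.  The triangle inequality gives the reverse.
\end{proof}

\begin{thm}
\label{thm:tree}
For every $G\in\CP{s}$,
\[F\trans\calD F=\begin{bmatrix}0&\bone\trans\\ \bone&-M\end{bmatrix}.\]
\end{thm}
\begin{proof}
The $1,1$-entry is $\dist(1,1)=0$.  By symmetry, it remains to find $\bff_i\trans\calD\bff_k$ for $k\geq2$ and $i\leq k$.  Put
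\[\delta(h)=\be_h\trans\calD\bff_k=\dist(h,k)-\dist(h,a_k).\]
Lemma~\ref{lem:fold} says that $\delta(h)=1$ for $h<b_k$, so $\bff_1\trans\calD\bff_k=1$.  For $2\leq i\leq k$ we have $a_i<b_i\leq b_k$, so
\[\bff_i\trans\calD\bff_k=\delta(i)-\delta(a_i)=\delta(i)-1.\]
This is $0$ if $i<b_k$ and $-2$ if $i=k$.  If $b_k\leq i<k$, it is $-1$, because $i$ is adjacent to $k$ and, by Observation~\ref{obs:order}, to $a_k$.
\end{proof}

The independence from $G$ is now established.  To reach the exact form stated in \cite[Theorem~2.13]{CL18}, only a change of variables is left.

\begin{thm}[Cheng and Lin]
\label{thm:main}
Let $s$ be a non-leaping sequence, and let $R$ be the weighted adjacency matrix of its reduced graph.  If $G$ is the graph of any neighborhood sequence of $s$, with distance matrix $\calD$ and reducing matrix $E$, then $E\trans\calD E=R$.
\end{thm}
\begin{proof}
Theorem~\ref{thm:tree} says that, for all $\bx\in\mathbb{R}^n$,
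\[\tfrac12(F\bx)\trans\calD(F\bx)=x_1(x_2+\cdots+x_n)-\sum_{k=2}^n x_k\,(x_{b_k}+\cdots+x_k).\]
The columns of $E$ are $\bff_1$, $\bff_1+\bff_2$, and $\bff_k-\bff_{k-1}$ for $k\geq3$.  Hence $E\by=F\bx$, where $x_1=y_1+y_2$ and $x_k=y_k-y_{k+1}$ for $k\geq2$, with $y_{n+1}=0$.  The sums in parentheses telescope, and
\[\begin{aligned}
\tfrac12\by\trans E\trans\calD E\by
&=(y_1+y_2)y_2-\sum_{k=2}^n(y_k-y_{k+1})(y_{b_k}-y_{k+1})\\
&=y_1y_2+y_2^2-\sum_{k=2}^n y_ky_{b_k}+\sum_{k=3}^n y_k\,(y_{b_{k-1}}+y_{k-1}-y_k).
\end{aligned}\]
As $y_2y_{b_2}=y_2^2$, this is \eqref{eq:R}.  Symmetric matrices with the same quadratic form are equal.
\end{proof}

\begin{cor}
\label{cor:invariants}
Every $G\in\CP{s}$ has $\detD(G)=\det(R)$, $\inertiaD(G)=\inertia(R)$, and $\cofD(G)=\det(-M)$.  In particular, all three depend only on $s$.
\end{cor}
\begin{proof}
The first two equalities follow from $\det(E)=1$ and Sylvester's law of inertia.  For the third, the matrix determinant lemma gives $\cofD(G)=\det(\calD+J)-\det(\calD)$.  Since $\det(F)=1$ and $F\trans\bone=\be_1$, this difference is the $1,1$-cofactor of $F\trans\calD F$, namely $\det(-M)$.
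\end{proof}

\begin{rem}
Theorem~\ref{thm:tree} holds for every connected interval graph on $n\geq2$ vertices.  Number the intervals by their left endpoints.  Then Observation~\ref{obs:order} holds, and by connectedness each $k\geq2$ has a smaller neighbor.  Let $a_k$ be the least one, and let $U$ be the graph on $[2,n]$ formed by the edges not of the form $\{a_k,k\}$.  In the proofs of Lemma~\ref{lem:fold} and Theorem~\ref{thm:tree}, replace $[1,b_k-1]$ by the set $L_k$ consisting of $a_k$ and the non-neighbors of $k$ in $[1,k-1]$.  Both proofs go through, because $[1,a_k]\subseteq L_k\subseteq[1,k-1]$ and $a_i\leq a_k$ for $2\leq i\leq k$.  The last inequality holds since either $i\leq a_k$ or $i$ is adjacent to $a_k$.
\end{rem}

\section{Attaching a CP graph along an edge}
\label{sec:attaching}

Let $G_0$ be a connected graph with an edge $e$ whose ends are labeled $1$ and $2$.  For $G\in\CP{s}$, let $G_0\oplus_eG$ be the union of $G_0$ and $G$, where the two graphs share only the vertices $1$ and $2$ and the edge between them.  The following statement contains \cite[Theorem~3.5]{CL18}.

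\begin{thm}
\label{thm:attach}
For fixed $G_0$, $e$, and $s$, all graphs $G_0\oplus_eG$ with $G\in\CP{s}$ have the same distance determinant and the same distance inertia.
\end{thm}
\begin{proof}
Let $\calD=\calD(G_0\oplus_eG)$, listing the vertices of $G$ last.  We show that $(I\oplus F)\trans\calD(I\oplus F)$ does not depend on $G$.  Since $1$ and $2$ are adjacent, the gluing changes no distance within $G_0$ or within $G$.  By Theorem~\ref{thm:tree}, only the entries $\be_v\trans\calD\bff_k$ with $v\in V(G_0)\setminus\{1,2\}$ remain.  For $k\leq2$ they are determined by $G_0$.  For $k\geq3$ they equal $\dist(v,k)-\dist(v,a_k)$.

If $b_k\geq3$, the map $\rho$ of Lemma~\ref{lem:fold} fixes $1$ and $2$.  Extend it by the identity on $G_0$; the same proof shows that the entry is $1$.  If $b_k=2$, then $a_k=1$ and $k$ is adjacent to both $1$ and $2$.  The entry is then $1+\min\{\dist(v,1),\dist(v,2)\}-\dist(v,1)$, which is determined by $G_0$.
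\end{proof}

When several CP graphs are attached to edges of $G_0$, as in \cite[Corollary~3.6]{CL18}, Theorem~\ref{thm:attach} applies to them one at a time.

\section{The $2$-clique paths and caterpillars}
\label{sec:twoCP}

Let $p_1,\ldots,p_m\geq3$ be integers, with $m=0$ allowed.  Let $s$ consist of $0,1$ followed by the runs $2,3,\ldots,p_j-1$ for $j=1,\ldots,m$.  The graphs in $\CP{s}$ are the \emph{$2$-clique paths} with clique sizes $p_1,\ldots,p_m$.  Put
\[\alpha=1+\sum_{j\text{ odd}}(p_j-2)\qquad\text{and}\qquad\beta=1+\sum_{j\text{ even}}(p_j-2),\]
so that these graphs have $n=\alpha+\beta$ vertices.

\begin{lem}
\label{lem:line}
For this sequence, $U$ is the line graph of a tree $C$ whose color classes have sizes $\alpha$ and $\beta$.
\end{lem}
\begin{proof}
Let $c_0=2$ and $c_j=c_{j-1}+p_j-2$.  For $c_{j-1}<k\leq c_j$ we have $b_k=c_{j-1}$, so the edges of $U$ are those of the cliques $[c_{j-1},c_j]$.  Form $C$ from a path $v_0,\ldots,v_{m+1}$ by adding $p_j-3$ leaves at $v_j$ for $1\leq j\leq m$.  Label the edge $\{v_j,v_{j+1}\}$ by $c_j$, and label the new edges at $v_j$ by the integers strictly between $c_{j-1}$ and $c_j$.  The line graph of $C$ is then $U$.  With $v_0$ as the root, $v_j$ has $p_j-2$ children for $1\leq j\leq m$, so $\alpha$ vertices have even depth and $\beta$ have odd depth.
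\end{proof}

The next theorem recovers \cite[Theorems~4.5 and~4.6]{CL18}.  The factorization of $M$ in its proof is the one used by Merris \cite{Merris90}.

\begin{thm}
\label{thm:twoCP}
If $G$ is a $2$-clique path as above, then $\calD$ is negative definite on $\bone^\perp$, and
\[\detD(G)=(-1)^{n-1}\alpha\beta,\quad \cofD(G)=(-1)^{n-1}n,\quad \inertiaD(G)=(1,n-1,0).\]
\end{thm}
\begin{proof}
Let $\bz$ be the indicator vector of the color class of $C$ of size $\alpha$.  Let $Q$ be the $n\times(n-1)$ incidence matrix of $C$, with the entry $+1$ of each column placed in this class and the entry $-1$ in the other.  Then $Q\trans Q=M$ and $Q\trans\bz=\bone$.  Since $C$ is a tree, each of the $n$ maximal minors of $Q$ is $\pm1$.  So $M$ is positive definite, and $\det(M)=n$ by the Cauchy--Binet formula.  This gives $\cofD(G)$ by Corollary~\ref{cor:invariants}.  It also gives the definiteness by Theorem~\ref{thm:tree}, as $\bff_2,\ldots,\bff_n$ is a basis of $\bone^\perp$.

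The matrix $QM^{-1}Q\trans$ is the orthogonal projection onto the column space $\bone^\perp$ of $Q$.  Therefore,
\[\bone\trans M^{-1}\bone=\bz\trans\Bigl(I-\frac1nJ\Bigr)\bz=\alpha-\frac{\alpha^2}{n}=\frac{\alpha\beta}{n}.\]
This number is the Schur complement of $-M$ in $F\trans\calD F$, and the determinant and the inertia follow.
\end{proof}

The linear $2$-trees are the case $p_1=\cdots=p_m=3$.  Here $C$ is a path, and $\detD(G)=(-1)^{n-1}\lfloor n/2\rfloor\lceil n/2\rceil$.

\section{Consequences for the addressing problem}
\label{sec:address}

An \emph{addressing} of a connected graph $G$ gives its vertices words of a common length over $\{0,1,*\}$, in such a way that $\dist(u,v)$ counts the positions where one of the words of $u$ and $v$ has $0$ and the other has $1$.  The least possible length is $N(G)$.  If $G$ has $n\geq2$ vertices and $\inertiaD(G)=(n_+,n_-,n_0)$, then
\begin{equation}
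\label{eq:address}
\max\{n_+,n_-\}\leq N(G)\leq n-1.
\end{equation}
The lower bound appears in \cite{GP71}, where it is credited to Witsenhausen, and the upper bound is due to Winkler \cite{Winkler83}.  The definiteness in Theorem~\ref{thm:twoCP} gives a direct proof of \cite[Theorem~5.6 and Corollary~5.7]{CL18}.

\begin{thm}
Let $G$ be a connected graph on $n\geq2$ vertices in which every block is a $2$-clique path.  Then $\inertiaD(G)=(1,n-1,0)$ and $N(G)=n-1$.
\end{thm}
\begin{proof}
For a block $B$, let $Z_B$ be the space of vectors in $\bone^\perp$ supported on $B$.  These spaces span $\bone^\perp$, since $\be_u-\be_v$ lies in one of them for each edge $\{u,v\}$.  Distances within a block are the same as in $G$, so $\calD$ is negative definite on each $Z_B$ by Theorem~\ref{thm:twoCP}.  For distinct blocks $B$ and $B'$, there is a cut-vertex $c$ with $\dist(u,v)=\dist(u,c)+\dist(c,v)$ for all $u\in B$ and $v\in B'$.  Hence $\bx\trans\calD\by=0$ for $\bx\in Z_B$ and $\by\in Z_{B'}$.  It follows that $\calD$ is negative definite on $\bone^\perp$, so $n_-\geq n-1$.  The last eigenvalue is positive because $\calD$ has trace zero.  Now \eqref{eq:address} gives $N(G)=n-1$.
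\end{proof}

\end{document}
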